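# Exact coupling thresholds for the complete synchronization of the variant of Murali-Lakshmanan-Chua circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly two variant Murali-Lakshmanan-Chua circuits must be unidirectionally coupled to synchronize from all initial conditions. The threshold equals the classical passivity bound up to an explicit forcing amplitude $f_c$, and is strictly smaller for every larger amplitude. Away from resonance, it leaves the bound along a square-root curve whose coefficient we find. For the standard circuit values and $f<f_c\approx0.3904$, global complete synchronization holds if and only if $\epsilon>0.121$. A single periodic orbit sets this value, and every other drive trajectory synchronizes all responses at a strictly weaker coupling. This second threshold is found exactly in the weakly nonlinear limit, where it is less than half the passivity bound. We also show that unequal forcing amplitudes rule out complete synchronization.

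## 1 Introduction

The variant of the Murali-Lakshmanan-Chua circuit (MLCV) is a forced parallel LCR circuit containing a Chua's diode [2]. Sweetlin and Sivaganesh [1] coupled two such circuits unidirectionally and reported complete synchronization at the coupling $\epsilon=1$, for one pair of initial conditions. Their explicit solution of the difference system is exact only while both circuits operate on the same segment of the diode characteristic, so it does not prove convergence. Later computations of the master stability function gave the stable ranges $0.003<\epsilon<28.5$ [3] and $0.0028\le\epsilon\le27.746$ [4]. These concern infinitesimal perturbations of a computed trajectory.

Rigorous global results for oscillators of this type come from quadratic Lyapunov functions, contraction and passivity [5–7]. They give a sufficient condition, namely that the coupling exceed the net negative conductance of the circuit. We call this the *passivity bound*. Pogromsky and Matveev [8] went beyond quadratic criteria by using the input, and proved entrainment of van der Pol type systems under sufficiently large forcing. It is also known that unstable periodic orbits can obstruct synchronization [9], and upper bounds on the error under parameter mismatch are available [10]. To our knowledge, the exact global threshold of the MLCV circuits has not been found, nor has global synchronization below the passivity bound been proved in their chaotic range.

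In this paper we settle both points. Section 2 shows exactly when the passivity bound is sharp and proves synchronization below it. Section 3 gives explicit thresholds in two limits and bounds the error caused by unequal forcing. No simulations are used.

### Circuit Equations

Let $a$ and $b$ be the inner and outer slopes of the diode, and assume $a<-1<b$. Put
$$\mu=-(1+a),\qquad \nu=1+b,\qquad K=\mu+\nu,\qquad D(x)=\operatorname{sgn}(x)\,(|x|-1)_+ ,$$
where $z_+=\max(z,0)$. The diode characteristic is $g(x)=ax+KD(x)$. The drive and response equations of [1] become
$$\dot x=\mu x-y-KD(x)+f_1\sin\omega t,\qquad \dot y=\beta x, \tag{1}$$
$$\dot x'=\mu x'-y'-KD(x')+f_2\sin\omega t+\epsilon(x-x'),\qquad \dot y'=\beta x', \tag{2}$$
with $\beta,\omega>0$ and $\epsilon\ge0$. The *standard values* [3] are $a=-1.121$, $b=-0.6047$, $\beta=0.05$ and $\omega=0.105$, so that $\mu=0.121$. We take $f_1=f_2=f\ge0$ except in Theorem 5. Vectors are measured in the norm $|(x,y)|=(x^2+y^2/\beta)^{1/2}$.

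We have $\mu x-KD(x)=-\nu x+K(x-D(x))$ and $|x-D(x)|\le1$. Each circuit is therefore a stable linear system with a bounded input. All solutions eventually obey a common bound, uniformly for bounded $f$.

A drive trajectory is *synchronizing* if $|(x-x',y-y')|\to0$ for every initial state of the response. The *global threshold* $\epsilon_c(f)$ is the infimum of those $\epsilon_0\ge0$ such that every drive trajectory is synchronizing for all $\epsilon>\epsilon_0$.

## 2 Stability Analysis

In this section we derive a difference system valid in all regions and classify the drive trajectories. We then find the threshold.

### The difference system

Put $x^*=x-x'$, $y^*=y-y'$ and $\gamma=\mu-\epsilon$. Then
$$\dot x^*=(\gamma-q(t))x^*-y^*,\qquad \dot y^*=\beta x^*,\qquad q=K\int_0^1\mathbf 1\{|x-\lambda x^*|>1\}\,d\lambda . \tag{3}$$
Whatever the state of the response,
$$\frac{K|D(x)|}{1+|x|}\le q\le K . \tag{4}$$
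To check the lower bound, it suffices by symmetry to take $x>1$. Then $q/K$ equals $1$, $(x-1)/(x-x')$ or $1-2/(x-x')$ according as $x'>1$, $|x'|\le1$ or $x'<-1$. Each is at least $(x-1)/(x+1)$.

For a nonzero solution write $x^*+iy^*/\sqrt\beta=re^{i\theta}$. This gives
$$\frac{d}{dt}\ln r=(\gamma-q)\cos^2\theta,\qquad \dot\theta=\sqrt\beta-(\gamma-q)\sin\theta\cos\theta . \tag{5}$$
Suppose $\gamma\ge0$ and $0\le q\le Q$ on $[0,T]$, and let $I=\int_0^Tq\cos^2\theta\,dt$. By (5) and the Cauchy-Schwarz inequality, on $[0,T]$,
$$\Big|\ln\frac{r(t)}{r(0)}\Big|\le\gamma T+I,\qquad |\theta(t)-\theta(0)-\sqrt\beta\,t|\le\gamma T+\sqrt{QTI}. \tag{6}$$

The first lemma is a quantitative form of the persistent excitation argument [11].

**Lemma 1.** *Let $q$ be any measurable function with $0\le q\le Q$ and $\int_0^Tq\,dt\ge c>0$. Put*
$$B=\frac{c^3}{8Q^2(T+\pi/\sqrt\beta)^2},\qquad \gamma_0=\frac{B}{8T(1+QT)^2}.$$
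*If $0\le\gamma\le\gamma_0$, every solution of (5) satisfies $r(T)\le e^{-\gamma_0T}r(0)$.*

*Proof.* Let $\bar\theta=\theta(0)+\sqrt\beta\,t$. The part of $[0,T]$ where $|\cos\bar\theta|<z$ has measure at most $z(T+\pi/\sqrt\beta)$. Taking $z=c/[2Q(T+\pi/\sqrt\beta)]$ gives $\int_0^T q\cos^2\bar\theta\,dt\ge z^2c/2=B$. The triangle inequality in $L^2(q\,dt)$ and (6) give
$$\sqrt B\le(1+QT)\sqrt I+\gamma T\sqrt{QT}.$$
Since $B\le c\le QT$, the last term is at most $\sqrt B/2$. Hence $I\ge2\gamma_0T$, and $\ln(r(T)/r(0))\le\gamma T-I\le-\gamma_0T$. ∎

### Trajectories of the drive

With the term $KD(x)$ removed, Eq. (1) has a unique periodic solution $P(t)$. Its first component $p(t)$ is a sinusoid of amplitude
$$\rho=\frac f{f_c},\qquad f_c=\sqrt{\mu^2+\chi^2},\qquad \chi=\frac\beta\omega-\omega . \tag{7}$$
We shift time so that $p=\rho\sin\omega t$, and put $\delta=(\rho-1)_+$. For $f\le f_c$, the orbit $P$ stays in the central region $|x|\le1$ and solves (1) itself.

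For any $f$, the deviation $U=(u,v)=(x,y)-P$ satisfies
$$\dot U=AU-K\begin{pmatrix}D(p+u)\\0\end{pmatrix},\qquad A=\begin{pmatrix}\mu&-1\\ \beta&0\end{pmatrix}. \tag{8}$$
Along $\dot U=AU$ we have $d|U|^2/dt=2\mu u^2\ge0$, so $\|e^{-At}\|\le1$ for $t\ge0$. Both eigenvalues of $A$ have positive real part, so $\|e^{-At}\|\to0$. Variation of constants gives
$$|U(t)|\le\|e^{-AT}\|\,|U(t+T)|+K\int_t^{t+T}|D(x)|\,d\tau . \tag{9}$$

**Lemma 2.** *There are $h_0,\delta_0>0$ and a multiple $L$ of $2\pi/\omega$ such that, for $0\le\rho\le1+\delta_0$, every solution of (8) is*

- *inner, meaning $|U(t)|\le2\delta^{5/4}$ for all $t\ge0$, or*
- *outer, meaning $|U(kL)|>h_0$ for all large integers $k$.*

*An inner solution exists. For $\rho\le1$ the only one is $U\equiv0$.*

*Proof.* Choose $L$ with $\|e^{-AL}\|\le1/4$. Suppose $|U((k+1)L)|\le h$, where $\delta^{5/4}\le h\le1$. Since $|D(x)|\le|u|+\delta$, Eq. (9) and Gronwall's inequality give $|U|+\delta\le(h+\delta)e^{KL}$ on $[kL,(k+1)L]$.

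On this interval, $D(x)\ne0$ requires $|\sin\omega t|>1-(h+\delta)e^{KL}$. That holds on a set of measure $O(\sqrt{h+\delta})$. Therefore
$$K\int_{kL}^{(k+1)L}|D(x)|\,dt=O\big((h+\delta)^{3/2}\big)=O(h^{6/5}).$$
Choose $h_0\le1$ so that this is at most $h/4$ for $h\le h_0$, and put $\delta_0=h_0^{4/5}$. For $\delta^{5/4}\le h\le h_0$, Eq. (9) now gives $|U(kL)|\le h/2$, and $|U|\le2h$ on the whole interval.

If $U$ is not outer, then $|U(kL)|\le h_0$ for arbitrarily large $k$. Iterating backwards gives $|U(kL)|\le\delta^{5/4}$ for every $k\ge0$, so $U$ is inner. Finally, the backward map over time $L$ sends the closed disc of radius $\delta^{5/4}$ into itself. Brouwer's theorem gives a periodic inner solution. ∎

### The exact threshold

**Theorem 1.** *(a) If $\epsilon>\mu$, every drive trajectory is synchronizing, with exponential convergence.*

*(b) Suppose $f\le f_c$ and $\epsilon<\mu$, or $f<f_c$ and $\epsilon=\mu$. If the drive follows $P$, no response other than $P$ converges to it.*

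*Hence $\epsilon_c(f)=\mu$ for $0\le f\le f_c$.*

Part (a) is the known passivity bound, included for completeness.

*Proof.* **Case a.** Apply Lemma 1 with $\gamma$ replaced by $0$ and $q$ replaced by $q+\epsilon-\mu$, which lies in $[\epsilon-\mu,\epsilon+\nu]$.

**Case b.** Let $\epsilon<\mu$. Then $(x',y')-P$ solves (8) with $\mu$ replaced by $\gamma>0$ and with the same $p$. The proof of Lemma 2 holds for any positive value of this coefficient. Since $\delta=0$, every nonzero solution is outer.

Now let $\epsilon=\mu$ and $\rho<1$. If $r\to0$, both circuits eventually remain in the central region. There $r$ is constant by (5), so $r\equiv0$. ∎

For the standard values, $f_c=\sqrt{0.121^2+(0.05/0.105-0.105)^2}\approx0.3904$. The chaotic amplitudes $0.375$, $0.38$ and $0.39$ used in [1,3,4] all lie below it. At these amplitudes, **global complete synchronization holds if and only if $\epsilon>0.121$**.

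Case a also applies to the variational equation. The loss of stability near $\epsilon=28$ reported in [3,4] is therefore not a property of Eqs. (1) and (2).

### Synchronization below the passivity bound

No criterion based only on the slopes of the diode can go below $\mu$, because it must allow $q\equiv0$ in (3). We use instead the fact that the drive is repeatedly expelled from the central region. For $f\le f_c$, define $\epsilon_s(f)$ like $\epsilon_c(f)$, but with the single drive trajectory $P$ excluded.

**Theorem 2.** *(a) There is $\gamma_1>0$, depending only on $a,b,\beta,\omega$, such that for $\rho\le1+\delta_0$ and $\epsilon\ge\mu-\gamma_1$ every outer drive trajectory is synchronizing, with exponential convergence. In particular, $\epsilon_s(f)\le\mu-\gamma_1$ for all $f\le f_c$.*

*(b) For every $f>f_c$ we have $\epsilon_c(f)<\mu$.*

*Proof.* Let $M$ be an eventual bound on $|U|$ and $|x|$. By Theorem 1(a) we may assume $\gamma\ge0$.

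**Case a.** Choose a multiple $T$ of $L$ with $\|e^{-AT}\|M\le h_0/2$. For large $k$, Eq. (9) gives $K\int_{kT}^{(k+1)T}|D(x)|\,dt\ge h_0/2$. By (4), for every response,
$$\int_{kT}^{(k+1)T}q\,dt\ge\frac{h_0}{2(1+M)} .$$
Lemma 1 applies on each of these intervals, with constants independent of $f$.

**Case b.** Put $h=(\rho-1)/4$ and choose $T$ with $\|e^{-AT}\|M\le h/2$. Consider any sufficiently late forcing period. If $|U(t)|\ge h$ at some instant of it, Eq. (9) gives $K\int_t^{t+T}|D(x)|\,d\tau\ge h/2$. Otherwise $|D(x)|\ge h$ wherever $|p|\ge1+2h$, which is a fixed positive fraction of the period.

In either event, (4) gives a fixed positive lower bound for $\int q\,dt$ over every late interval of length $T+2\pi/\omega$. Lemma 1 completes the proof. ∎

In particular, every chaotic drive trajectory is synchronizing at couplings below $\mu$. Table 1 summarizes the results.

| Amplitude | Drive trajectories | Threshold |
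|---|---|---|
| $f\le f_c$ | all | exactly $\mu$ |
| $f\le f_c$ | all except $P$ | at most $\mu-\gamma_1$ |
| $f>f_c$ | all | strictly below $\mu$ |

*Table 1: Coupling needed to synchronize every response.*

## 3 Explicit analytical results

In this section we find how $\epsilon_c$ leaves the value $\mu$, evaluate $\epsilon_s$ in the weakly nonlinear limit, and treat unequal amplitudes.

We use Weyl's theorem in its uniform form. Along an irrational rotation of the circle, or an irrational linear flow on the torus, the averages of a continuous function converge to its mean. The convergence is uniform in the starting point and over compact families of functions.

### Threshold for $f$ slightly above $f_c$

For $z\ge0$ define
$$F(z,\vartheta)=\frac{4\sqrt2}{\pi}\cos^2\vartheta\int_0^1(1+\lambda z\cos\vartheta)_+^{1/2}\,d\lambda .$$
An integration by parts in $\vartheta$ shows that its mean over $\vartheta$ is
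$$n(z)=\frac{4\sqrt2}{\pi^2}\int_{-1}^1\sqrt{(1+z\xi)_+(1-\xi^2)}\;d\xi .$$
This function is continuous, is at least $\sqrt2/\pi$, and tends to infinity with $z$. Let $n_*$ be its minimum.

**Theorem 3.** *Suppose $\sqrt\beta/\omega$ is irrational, as it is for the standard values. Then*
$$\epsilon_c(f)=\mu-\big(n_*+o(1)\big)(b-a)\sqrt{f/f_c-1}\qquad\text{as } f\downarrow f_c .$$

*Proof.* Let $T=J\pi/\omega$ be a multiple of $L$, to be fixed below. The extrema of $p$ in $[0,T]$ occur at $t_j=(j+\frac12)\pi/\omega$, for $0\le j<J$. Put
$$\vartheta_j=\theta_0+\sqrt\beta\,t_j+(j+1)\pi,\qquad S(z,\theta_0)=\frac1J\sum_jF(z,\vartheta_j).$$
The angles $\vartheta_j$ follow an irrational rotation. We take $J$ so large that, for every $\theta_0$, some $\cos\vartheta_j$ is positive. We set $S(\infty,\theta_0)=\infty$.

Consider a sequence $\delta\downarrow0$ with inner drives and $0\le\gamma=O(\sqrt\delta)$. Suppose $r(0)/\delta\to z\in[0,\infty]$ and $\theta(0)\to\theta_0$. We claim that
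$$\frac{2I}{KT\sqrt\delta}\to S(z,\theta_0). \tag{10}$$

If $z<\infty$, then $r\le r(0)e^{\gamma T}=O(\delta)$. So $q$ vanishes except within $O(\sqrt\delta)$ of the $t_j$, and $I=O(\sqrt\delta)$. If $z=\infty$ and (10) fails, then $I=O(\sqrt\delta)$ along a subsequence. In both situations, (6) gives $r(t)/r(0)\to1$ and $\theta(t)\to\theta_0+\sqrt\beta\,t$ uniformly on $[0,T]$.

Substitute $t=t_j+\sqrt\delta\,\psi/\omega$. Since $u=o(\delta)$, for fixed $\psi$ and $\lambda\in(0,1]$ we have
$$\frac{(-1)^j(x-\lambda x^*)-1}{\delta}\to1-\frac{\psi^2}2+\lambda z\cos\vartheta_j .$$
For finite $z$, the limit is positive on a $\psi$-interval of length $2\sqrt2\,(1+\lambda z\cos\vartheta_j)_+^{1/2}$. Inserting the formula (3) for $q$ into $I$ and using bounded convergence gives (10). For $z=\infty$, take $j$ with $\cos\vartheta_j>0$. The limit is then $+\infty$ for every $\psi$, and Fatou's lemma contradicts $I=O(\sqrt\delta)$. This proves the claim.

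We also have
$$\ln\frac{r(T)}{r(0)}=\gamma\int_0^T\cos^2\theta\,dt-I,\qquad \Big|\frac2T\int_0^T\cos^2(\theta_0+\sqrt\beta\,t)\,dt-1\Big|\le\frac1{\sqrt\beta\,T}. \tag{11}$$

**Case a: $0<c<n_*$.** Choose $z_0$ so that the continuous function $F(z_0,\vartheta)\mathbf 1\{\cos\vartheta>0\}$ has mean greater than $n_*$. It is a lower bound for $F(z,\vartheta)$ whenever $z\ge z_0$. Apply Weyl's theorem to it and to the family $F(z,\cdot)$, $0\le z\le z_0$. We obtain $T$ and $\kappa>0$ with
$$S(z,\theta_0)\ge c\Big(1+\frac1{\sqrt\beta\,T}\Big)+2\kappa\qquad\text{for all } z,\theta_0 .$$
It follows that, for small $\delta$ and $0\le\gamma\le cK\sqrt\delta$, every inner drive and every response satisfy
$$r(T)\le e^{-\kappa KT\sqrt\delta/2}\,r(0).$$
Otherwise a sequence of counterexamples would have a subsequence contradicting (10) and (11).

An inner solution shifted by $T$ is again inner, so this estimate iterates and inner drives are synchronizing. Theorem 2(a) covers outer drives, and Theorem 1(a) covers $\gamma<0$. Hence $\epsilon_c\le\mu-cK\sqrt\delta$.

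**Case b: $c>n_*$.** Put $\gamma=cK\sqrt\delta$ and take an inner drive. Choose $0<z_1<z_2$ with $n<c$ on $[z_1,z_2]$. Then choose $T$ so that $S<c\,(1-1/(\sqrt\beta\,T))$ there, for every $\theta_0$. By (10) and (11), for small $\delta$ we have $r(T)>r(0)$ whenever $z_1\delta\le r(0)\le z_2\delta$.

Suppose instead that $r(0)>z_2\delta$. The times in $[0,T]$ at which both $r\le z_2\delta$ and $q\ne0$ have measure $O(\sqrt\delta)$. Hence $r(T)\ge z_2\delta\,e^{-O(\sqrt\delta)}>z_1\delta$.

Thus $r(0)\ge z_1\delta$ implies $r(kT)\ge z_1\delta$ for all $k$, and $\epsilon_c\ge\mu-cK\sqrt\delta$. Letting $c\to n_*$ in both cases proves the theorem. ∎

Note that $n_*\le n(1)=128/(15\pi^2)<2\sqrt2/\pi=n(0)$. The threshold is therefore set by differences of size comparable to $\delta$, rather than by infinitesimal ones.

### Threshold for large $\beta$

Now fix $a$, $b$, $\rho\in[0,1)$ and an irrational ratio $\omega/\sqrt\beta$, and let $\beta\to\infty$. This is the weakly nonlinear limit.

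Let $\Gamma(w)$ be the fraction of phases $\varphi$ for which $|\rho\sin\varphi+w|>1$. It is even and nondecreasing in $|w|$. Define
$$N(h)=\frac1\pi\int_0^{2\pi}\Gamma(h\cos\tau)\sin^2\tau\,d\tau ,$$
which is the dual-input describing function [12] of $D$. The function $N$ is continuous, vanishes on $[0,1-\rho]$, and then increases strictly to the limit $1$. So $KN(R)=\mu$ has a unique root $R$.

**Theorem 4.** *In this limit,*
$$\epsilon_s\to\alpha:=\max_{0\le h\le R}\frac{h\,(\mu-KN(h))}{R+h},\qquad\text{and}\qquad 0<\alpha<\frac\mu2 .$$

*Proof.* The quotient is positive for $0<h<R$ and vanishes at both ends. Since $h/(R+h)<1/2$ for $h<R$, the bounds on $\alpha$ follow.

Put $Z=(u+iv/\sqrt\beta)e^{-i\sqrt\beta t}$, and define $W$ in the same way from $(x',y')-P$. Then $r=|Z-W|$. With $w=x'-p$,
$$\dot Z=[\mu u-KD(p+u)]e^{-i\sqrt\beta t},\qquad \dot W=[\mu w-KD(p+w)+\epsilon(u-w)]e^{-i\sqrt\beta t}.$$
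The mean of $D(p+u)$ over the forcing phase is an odd function of $u$ with derivative $\Gamma(u)$. Averaging over both fast phases therefore gives
$$2\dot Z=(\mu-KN(|Z|))Z,\qquad 2\dot W=(\mu-KN(|W|))W+\epsilon(Z-W). \tag{12}$$

We use the first-order averaging theorem for uniformly Lipschitz fields with a uniform mean [13, Ch. 4]. On any fixed time interval, true and averaged solutions with the same initial value differ by $o(1)$ as $\beta\to\infty$. This is uniform in the initial time, in bounded initial data and in $\epsilon\in[0,\mu]$.

For large $\beta$, the stable linear systems described after Eq. (2) have propagators bounded by $2e^{-\nu t/2}$. In deviations from $P$, their inputs are bounded by $2K$ and $2K+\epsilon|u|$. Hence eventually $|Z|,|W|\le M$, with $M$ independent of $\beta$ and of $\epsilon\in[0,\mu]$.

While $|U|<1-\rho$, Eq. (8) is linear and repelling, and $|U|$ does not decrease. So every drive other than $P$ eventually satisfies $|Z|\ge1-\rho$. In (12), $\arg Z$ is constant and $|Z|\to R$ uniformly from the annulus $1-\rho\le|Z|\le M$. We apply the averaging theorem from every late initial time. It shows that the true $|Z|$ eventually stays as close to $R$ as we wish, provided $\beta$ is large.

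**Case a: $\epsilon$ in a compact subset of $(\alpha,\mu]$.** Rotate coordinates and first take $Z=R$. Then $2\dot W=\nabla\Phi$, where
$$\Phi(W)=\int_0^{|W|}(\mu-\epsilon-KN(h))\,h\,dh+\epsilon R\operatorname{Re}W .$$
A critical point must be real, because $\epsilon R\ne0$. The point $W=-h\le0$ is critical only if $h(\mu-KN(h))=\epsilon(R+h)$, which is impossible for $\epsilon>\alpha$. At $W=h>0$, the gradient has the sign of $R-h$. So $W=R$ is the only critical point, and $\Phi\to-\infty$ at infinity.

On bounded sets outside any neighbourhood of $W=R$, the function $\Phi$ thus increases at a uniform positive rate. This remains true when $|Z|$ is close enough to $R$. The averaged solutions therefore approach the set $\{W=Z,\ |Z|=R\}$ uniformly. By averaging, for any $\zeta>0$ and large $\beta$, the true solutions eventually satisfy $\big||Z|-R\big|+r<\zeta$.

It remains to show that $r\to0$. Consider a late interval of length $T_1/\sqrt\beta$, with $T_1$ fixed. On it, $Z$ and $\theta-\sqrt\beta\,t$ change by $O(\beta^{-1/2})$. With $\tau=\sqrt\beta\,t+\text{const}$ and a constant $\psi$, we have
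$$\theta=\tau+\psi+o(1),\qquad |x-\lambda x^*-p-R\cos\tau|\le2\zeta\quad(0\le\lambda\le1).$$
Let $m$ be continuous with values in $[0,1]$, with $m(\xi)=0$ for $|\xi|\le1+2\zeta$ and $m(\xi)=1$ for $|\xi|\ge1+3\zeta$. Then $q\ge Km(p+R\cos\tau)$.

Take $\zeta$ small, then $T_1$ large, then $\beta$ large. By Weyl's theorem, the mean of $q\cos^2\theta$ over the interval is, up to an arbitrarily small error, at least
$$\frac K{2\pi}\int_0^{2\pi}\Gamma(R\cos\tau)\cos^2(\tau+\psi)\,d\tau=\frac{KN(R)}2+\frac{K\cos^2\psi}{2\pi}\int_0^{2\pi}\Gamma(R\cos\tau)\cos2\tau\,d\tau\ \ge\ \frac\mu2 .$$
The last integral is nonnegative because both factors are nondecreasing in $|\cos\tau|$ and $\cos2\tau$ has mean zero.

By (5), the mean growth rate of $\ln r$ on each such interval is at most $(\gamma-\mu)/2=-\epsilon/2$, plus an arbitrarily small error. Hence $r\to0$. Together with Theorem 1(a), this gives $\limsup\epsilon_s\le\alpha$.

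**Case b: $\epsilon<\alpha$.** Choose $h\in(0,R)$ with $h(\mu-KN(h))>\epsilon(R+h)$. On the circle $|W|=h$, for $|Z|$ near $R$, Eq. (12) gives
$$2\frac{d|W|}{dt}\ge h(\mu-KN(h))-\epsilon(h+|Z|)>0 .$$
So the averaged flow, run backwards for unit time, maps the disc $|W|\le h$ into a compact subset of its interior. For large $\beta$, the true flow along a drive other than $P$ does the same at all late times.

The backward images of this disc from the times $k_0+1,k_0+2,\dots$ to a late time $k_0$ are nested, nonempty and compact. A point of their intersection gives a response with $|W(k)|\le h$ for all integers $k\ge k_0$. Since $|Z|$ stays near $R>h$, this response does not synchronize. Hence $\liminf\epsilon_s\ge\alpha$. ∎

### Error for $f_1\ne f_2$

Let $\Delta=f_1-f_2$, and let $E_T$ be the root mean square of $x-x'$ over $[0,T]$.

**Theorem 5.** *Put $Q=\max(\epsilon+\nu,\mu-\epsilon)$. For every $\epsilon\ge0$ and all initial conditions,*
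$$\liminf_{T\to\infty}E_T\ge\frac{|\Delta|}{\sqrt2\,(Q+|\chi|)} .$$
*If $\epsilon>\mu$, then also*
$$\limsup_{T\to\infty}E_T\le\frac{|\Delta|}{\sqrt2\,(\epsilon-\mu)} .$$

*Proof.* In the original time variable, the first equation of (3) gains the term $\Delta\sin\omega t$. Multiply it by $\sin\omega t$ and take the mean $\langle\cdot\rangle$ over $[0,T]$. Integrate the terms in $\dot x^*$ and $y^*$ by parts. Since solutions are bounded,
$$\Delta/2=\langle(q-\gamma)x^*\sin\omega t\rangle+\chi\langle x^*\cos\omega t\rangle+o(1).$$
As $|q-\gamma|\le Q$, the Cauchy-Schwarz inequality gives the lower bound.

For the upper bound, average the identity $\frac12\,d(r^2)/dt=(\gamma-q)x^{*2}+\Delta x^*\sin\omega t$. This gives $(\epsilon-\mu)E_T^2\le|\Delta|E_T/\sqrt2+o(1)$. ∎

The two bounds agree to leading order as $\epsilon\to\infty$. For the values $f_1=0.38$, $f_2=0.381$ and $\epsilon=1$ of [1], the long-time error lies between $4.0\times10^{-4}$ and $8.1\times10^{-4}$. The synchronization observed there is close but not complete.

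## 4 Conclusion

The global synchronization threshold of two unidirectionally coupled MLCV circuits equals the passivity bound $-(1+a)$ exactly when $f\le f_c$. Above $f_c$ it is strictly smaller, and in the nonresonant case it falls at first by an explicit square-root law. For $f\le f_c$, excluding one periodic drive trajectory lowers the threshold, by more than half in the weakly nonlinear limit. With unequal forcing amplitudes, no coupling gives complete synchronization.

We have not found the exact value of $\epsilon_s$ at the standard circuit values. The margin $\gamma_1$ supplied by the proof of Theorem 2 is very small, and locating $\epsilon_s$ in the chaotic range remains open.
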